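\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}

\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Chaotic Chimera Attractors\\ in Two or More Populations of Identical Oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In a chimera state, part of a network of identical oscillators synchronizes while the rest stays incoherent. For Kuramoto-Sakaguchi oscillators with a single phase lag, two symmetrically coupled populations are known to show stationary, periodic and quasiperiodic chimeras. Lee and Krischer [arXiv:2301.06292] found chaotic chimeras numerically in three populations and proposed the triangle as the simplest network that supports them. In this paper, we prove that chaotic chimera attractors exist for every number $M\ge2$ of populations. This covers the triangle and shows that the true minimum is two. For an open set of couplings and phase lags, the thermodynamic limit has attractors with a Sinai-Ruelle-Bowen measure, a positive Lyapunov exponent and an order parameter of positive entropy. They occur arbitrarily close to the Ott-Antonsen manifold, on which the corresponding chimera is periodic. In every sufficiently large finite network, chaotic chimeras attract a set of initial conditions of positive Lebesgue measure. For suitable constants of motion, infinitely many periodic chimera attractors coexist. The proof uses no numerical computation.
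\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

Coupled oscillators are a standard model for collective rhythms in physics, chemistry and neuroscience. Even if all oscillators are alike and the coupling is symmetric, a network can divide into a synchronized and an incoherent part. Such chimera states were first found on a ring with nonlocal coupling~\cite{KB,AS}; see Ref.~\cite{PA} for a review.

Their basic model is the two-population network of identical Kuramoto-Sakaguchi (KS) oscillators solved by Abrams, Mirollo, Strogatz and Wiley~\cite{AMSW}. Two exact reductions apply to it. The Watanabe-Strogatz (WS) transformation describes a population by three variables and a set of constants of motion~\cite{WS,MMS}. If these constants are uniformly distributed and the population is infinite, it lies on the Ott-Antonsen (OA) manifold~\cite{OA,PR}. There the chimeras obey a planar system. They are stationary or breathing, and the breathing ones end in a homoclinic bifurcation that was located numerically~\cite{AMSW}. Pikovsky and Rosenblum showed that nonuniform constants of motion add a frequency, and they observed quasiperiodic chimeras~\cite{PR}.

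Chaos has been reported in this network after further ingredients were added. Simulations show it for two different phase lags~\cite{BPM,BMB}, for oscillators with inertia~\cite{Olmi} and for higher-dimensional oscillators~\cite{LK2}. Chaotic weak chimeras have been constructed from specially chosen coupling functions~\cite{BA}. In a different setting, Josephson junction arrays, nonuniform constants of motion were seen to produce chaos~\cite{MMS}.

Another option is to add populations. Martens analyzed the symmetric chimeras of the triangular network on the OA manifold, and again found homoclinic bifurcations numerically~\cite{Martens1,Martens2}. Larger networks with distributed frequencies show chaos in simulations~\cite{FGC}. The work closest to ours is that of Lee and Krischer~\cite{LK}. They computed positive Lyapunov exponents for antiphase chimeras of three populations of identical oscillators off the OA manifold, and they suggested that no simpler network of this kind has macroscopically chaotic chimeras. We know of no proof that such attractors exist for any number of populations, and of no two-population example with a single phase lag.

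This paper gives a proof for every number $M\ge2$ of populations. We show that the OA dynamics has a dissipative homoclinic loop, and that nonuniform constants of motion force this loop periodically with a nonzero Melnikov integral. The passage from a forced loop to strange attractors is established theory~\cite{MV,WY,WO}. The new work is the construction of the loop and the evaluation of the integral. Section~\ref{sec:gov} sets up the equations. Section~\ref{sec:chaos} states the theorem and derives it from a proposition on the OA dynamics, which is proved in Appendix~\ref{app}. Section~\ref{sec:sum} summarizes the results and their limits.

\section{\label{sec:gov}Governing Equations}

We take $M\ge2$ populations of $N$ identical oscillators. After removing the common natural frequency, the phases obey
\begin{align}
\dot\phi^{(a)}_j&=\Imag\big[H_ae^{-i\phi^{(a)}_j}\big],\qquad
\Gamma_a=\frac1N\sum_{j=1}^Ne^{i\phi^{(a)}_j},\notag\\
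H_a&=e^{-i\alpha}\Big(\mu\Gamma_a+\nu\sum_{a'\ne a}\Gamma_{a'}\Big),\label{micro}
\end{align}
with $\mu=1$, $0<\nu<1$ and $\alpha=\pi/2-\beta$. This is the model of Ref.~\cite{AMSW} for $M=2$ and that of Refs.~\cite{Martens1,LK} for $M=3$. In the thermodynamic limit each population is a probability measure transported by the same velocity field, and $\Gamma_a$ is its first moment.

We rescale time by the factor $\nu\cos\beta$ and write
\begin{gather*}
m=1/\nu,\qquad \tau=\tan\beta,\qquad c=\tau-i,\\
k=M-1,\qquad q=m-1,\qquad K=m+k .
\end{gather*}
Then $H_a=c(m\Gamma_a+\sum_{a'\ne a}\Gamma_{a'})$.

The states in which populations $2,\dots,M$ share one phase $\Theta$ form an invariant set. Put $\Gamma=\Gamma_1e^{-i\Theta}$. For an oscillator of population 1, $u=e^{i(\phi-\Theta)}$ satisfies
\begin{gather}
\dot u=\tfrac12(H-\bar Hu^2)-i\Omega u,\label{ric}\\
H=c(m\Gamma+k),\qquad \Omega=\Imag[c(K-1+\Gamma)].\notag
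\end{gather}
The flow of Eq.~(\ref{ric}) consists of M\"obius maps~\cite{WS,MMS,PR}. Hence $u=g(e^{i\psi})$ with $\psi$ constant and
\begin{equation}
g(\zeta)=\frac{z+e^{i\chi}\zeta}{1+\bar ze^{i\chi}\zeta},\qquad z=x+iy,\quad |z|<1 .
\end{equation}
If $\sigma$ is the distribution of the constants of motion $\psi$, we obtain the three-dimensional WS system
\begin{align}
\dot z&=\tfrac12(H-\bar Hz^2)-i\Omega z,\notag\\
\dot\chi&=\Imag(H\bar z)-\Omega,\qquad
\Gamma=\int g(e^{i\psi})\,d\sigma(\psi).\label{ws}
\end{align}
We impose no normalization on $\sigma$. In the thermodynamic limit we use the image $\sigma_\varepsilon$ of the uniform distribution under $\psi\mapsto\psi-\varepsilon\sin2\psi$. Its density is $[1+2\varepsilon\cos2\psi+O(\varepsilon^2)]/2\pi$. The phase density of population 1 is then, at all times, a Poisson kernel multiplied by $1+O(\varepsilon)$.

The value $\varepsilon=0$ is the OA manifold, where $\Gamma=z$. With $P=1-|z|^2$, Eq.~(\ref{ws}) becomes $\dot z=F(z)$, $\dot\chi=\omega(z)$, where
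\begin{align}
F&=\tfrac12\big[(\tau+i)P(mz-1)-i(k-1)(1-z)^2\notag\\
&\qquad+\tau M(1-z^2)\big],\label{oa}\\
\omega&=mP+(k-1)(1-x)-\tau My.\label{omega}
\end{align}
Differentiation gives two identities along this planar flow:
\begin{gather}
\tfrac{d}{dt}\log P=ky-\tau(m|z|^2+kx),\label{logP}\\
\dv F+\big(\tfrac1k-2\big)\tfrac{d}{dt}\log P=\tau\Delta,\label{div}\\
\Delta:=m-\tfrac mk|z|^2-2x.\notag
\end{gather}

\section{\label{sec:chaos}Chaotic Chimeras}

Fix $\sigma$. By a \emph{chimera attractor} we mean a compact invariant set $\mathcal A$ of Eq.~(\ref{ws}) in $|z|<1$, on which $\dot\chi>0$, with two stability properties. First, it is asymptotically stable for Eq.~(\ref{ws}). Second, it stays so when populations $2,\dots,M$ are spread over a short arc, and this arc then shrinks exponentially. On $\mathcal A$, $|\Gamma|$ is bounded away from 1 and every oscillator of population 1 drifts relative to the others' common phase.

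We call $\mathcal A$ \emph{chaotic} if it carries an ergodic Sinai-Ruelle-Bowen (SRB) measure under which the stationary process $\Gamma(t)$ has positive entropy. An SRB measure has a positive Lyapunov exponent and absolutely continuous conditional measures on unstable manifolds. The entropy condition makes the chaos macroscopic.

\medskip\noindent\textbf{Theorem.}
\emph{Let $\nu_2=1/3$, and let $\nu_M=(M-2)/(2M-2)$ for $M\ge3$. For every $M\ge2$ and $\varepsilon_0>0$ there is a nonempty open set $U$ of parameters $(\nu,\beta)$, with $\beta>0$ and within $\varepsilon_0$ of $(\nu_M,0)$, at each point of which the following hold.}

\emph{(a) On the OA manifold there is a stable breathing chimera.}

\emph{(b) For a set of $\varepsilon\in(0,\varepsilon_0)$ of positive Lebesgue measure, the infinite network with $\sigma=\sigma_\varepsilon$ has a chaotic chimera attractor.}

\emph{(c) For a residual set of $\varepsilon$ in some subinterval of $(0,\varepsilon_0)$, it has infinitely many periodic chimera attractors.}

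\emph{(d) For all sufficiently large $N$, there is a set of initial conditions of Eq.~(\ref{micro}), of positive outer Lebesgue measure in $\mathbb T^{MN}$, each of which converges to a chaotic chimera attractor and has a positive largest Lyapunov exponent.}
\medskip

In (d) the attractor depends on the constants of motion of the initial condition. The bound $M\ge2$ is sharp, because the WS equations of a single population reduce to a planar system after the common rotation is removed. For $M=2$ it is also necessary to leave the OA manifold, since the chimera dynamics on it is planar.

The proof rests on the following proposition. Put $m_*=1/\nu_M$.

\medskip\noindent\textbf{Proposition.}
\emph{Arbitrarily close to $(m_*,0)$ there is a point $(m,\tau)$, with $\tau>0$, that has these properties.}

\emph{(i) The field $F$ has a saddle $z_*$ with a homoclinic loop $\mathcal L\subset\{|z|<1\}$, and $\omega>0$ on $\mathcal L\cup\{z_*\}$.}

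\emph{(ii) The eigenvalues $\lambda_s<0<\lambda_u$ of the saddle have an irrational ratio $\varrho=|\lambda_s|/\lambda_u>1$.}

\emph{(iii) For nearby parameters let $x_u$ and $x_s$ be the points where the two separatrices cross the real axis on the far side of the loop, and let $\mathcal S=x_u-x_s$. The point $(m,\tau)$ is a limit of parameters with $\mathcal S>0$. At all such parameters close enough to it, $F$ has a stable limit cycle near $\mathcal L$.}

\emph{(iv) With $t=0$ at that crossing and $H=c(mz+k)$,}
\begin{equation}
J:=\int_{\mathcal L}P^{1/k}\bar H\exp\Big[\int_0^t(2i\omega-\tau\Delta)\,dt'\Big]d\bar z\ne0.\label{J}
\end{equation}

We fix such a point with $m\ge2$, and a neighborhood $\mathcal N$ of the closed loop on whose closure $P>0$ and $\omega>0$. The set $U$ consists of the parameters with $\mathcal S>0$ in a sufficiently small neighborhood of this point. It is open and nonempty.

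\emph{Stability of the synchronized populations.}
Let $w$ be the length of the shortest arc containing populations $2,\dots,M$, and let $\Theta$ be the phase of one of their oscillators. Then $(z,\chi)$ obeys Eq.~(\ref{ws}) up to $O(w)$. Write $H_a=c\sum_{a'}\Gamma_{a'}+cq\Gamma_a$. The first term is common to all populations and equals $c(\Gamma+k)+O(w)$ in the frame of $\Theta$. The second adds $q[-1+\tau(\bar\phi_a-\phi)]+O(w^2)$ to the velocity of an oscillator at $\phi$, where $\bar\phi_a$ is the mean phase of its population. The $\tau$ term is nonpositive at the leading end of the arc and nonnegative at the trailing end. So the upper derivative of $w$ satisfies
\[
\dot w\le-w\Real[c(\Gamma+k)]+O(w^2).
\]
Equation~(\ref{ws}) gives $\frac{d}{dt}\log P=-\Real(H\bar z)+O(w)$. For $m\ge2$ we have
\begin{multline*}
\Real\big[c(z+k)+\tfrac1kc(mz+k)\bar z\big]\\
=\frac\tau k\big(|z+k|^2+q|z|^2\big)\ge\frac{\tau kq}{m}\ge\frac\tau2 .
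\end{multline*}
Therefore, as long as $w$ and $|\Gamma-z|$ are small compared with $\tau$,
\begin{equation}
\tfrac{d}{dt}\log\big(wP^{1/k}\big)\le-\tau/4 .\label{trans}
\end{equation}

An asymptotically stable compact set has a smooth Lyapunov function. Orbits near it therefore remain near it under small forcing, and converge to it if the forcing decays. Together with Eq.~(\ref{trans}), this shows that every asymptotically stable compact set of Eq.~(\ref{ws}) with $z\in\mathcal N$ is a chimera attractor, provided $\Gamma$ is close enough to $z$ in $\mathcal N$. The linearization of the same estimate shows that its transverse Lyapunov exponents are at most $-\tau/4$. With (iii), this proves (a).

\emph{Homoclinic tangency.}
For small $\varepsilon$ we use $(\Gamma,\chi)$ as coordinates. Averaging Eq.~(\ref{ric}) over the population gives
\[
\dot\Gamma=F(\Gamma)-\tfrac12\bar H\big(\langle u^2\rangle-\Gamma^2\big).
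\]
The bracket is the second circular cumulant of Ref.~\cite{TGKP}. Since $g(\zeta)-z=Pe^{i\chi}\zeta+O(\zeta^2)$ and $\Gamma-z=O(\varepsilon)$, it equals $\varepsilon P^2e^{2i\chi}+O(\varepsilon^2)$. Thus
\begin{equation}
\dot\Gamma=F-\frac\varepsilon2\bar HP^2e^{2i\chi}+O(\varepsilon^2),\quad
\dot\chi=\omega+O(\varepsilon),\label{forced}
\end{equation}
where all functions are evaluated at $\Gamma$.

In $\mathcal N$ we can take $\chi$ as time. Equation~(\ref{forced}) is then a periodically forced planar system. Let $f_\varepsilon$ be its map over $0\le\chi\le2\pi$, extended to a diffeomorphism of the plane by a cutoff outside $\mathcal N$. The saddle continues to a fixed point of $f_\varepsilon$. The distance between its invariant manifolds on the real axis, at phase $\chi_0$, is
\[
\mathcal S+\varepsilon G(\chi_0,\varepsilon),
\]
with $G$ smooth in $\chi_0,\varepsilon,m,\tau$.

At the point of the Proposition, Melnikov's formula~\cite{Mel,Chicone} shows that $G(\chi_0,0)$ is a nonzero multiple of
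\[
\int_{-\infty}^\infty e^{-\int_0^t\dv F}\,\Imag\big[\bar F\bar HP^2e^{2i\chi}\big]dt,\quad
\chi=\chi_0+\int_0^t\omega .
\]
The correction to $\dot\chi$ does not contribute, because it only rescales $F$. By Eq.~(\ref{div}), this integral is a positive multiple of $\Imag(e^{2i\chi_0}J)$.

By (iv), $G(\cdot,\varepsilon)$ has a nondegenerate negative minimum $G_{\min}(\varepsilon)$ for parameters in $U$ and small $\varepsilon$. The equation $\mathcal S+\varepsilon G_{\min}(\varepsilon)=0$ has a simple root $\varepsilon_t>0$ of order $\mathcal S$. So at $\varepsilon_t$ the map has a quadratic homoclinic tangency that unfolds with nonzero speed. By shrinking $U$ we make $\varepsilon_t$ smaller than $\varepsilon_0$ and small enough for Eq.~(\ref{trans}).

\emph{Strange attractors.}
We use the following result of Wang and Young~\cite[Theorems 3 and 9 of the arXiv version]{WY}, which builds on Refs.~\cite{BC,MV,PT}. Let a $C^\infty$ family of surface diffeomorphisms generically unfold a quadratic homoclinic tangency of a saddle with multipliers $0<\Lambda_s<1<\Lambda_u$ and $\Lambda_s\Lambda_u<1$. Assume that the multipliers lie in the open set of pairs that satisfy Sternberg's linearization conditions. Then, for a positive-measure set of parameters arbitrarily near the tangency, there is an attractor close to the orbit of tangency that is defined by a trapping region and carries an SRB measure.

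At the point of the Proposition and $\varepsilon=0$, the multipliers are $\exp[2\pi\lambda_{s,u}/\omega(z_*)]$. By (ii) they are dissipative and nonresonant. The hypotheses are open, so they hold at $\varepsilon_t$ throughout $U$. Suspending the attractor gives a chimera attractor $\mathcal A$, and we take an ergodic component of its SRB measure. The entropy of this measure equals its positive Lyapunov exponent~\cite{LS}.

It remains to pass this entropy to $\Gamma(t)$. Two orbits $g_1,g_2$ in $\mathcal A$ with the same function $\Gamma(t)$ are transported by the same equation~(\ref{ric}). Hence $g_1(t)^{-1}g_2(t)$ is constant, and so is their distance in a left-invariant metric on the M\"obius group. The fibers of the map from an orbit to its function $\Gamma(t)$ thus have zero topological entropy. A factor map with such fibers preserves the entropy of every invariant measure~\cite{LW}. This proves (b).

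Near a generically unfolding quadratic tangency of a dissipative saddle, there are also parameter intervals in which a residual set of maps has infinitely many sinks close to the orbit of tangency~\cite{New,Rob,PT}. By Eq.~(\ref{trans}) each sink gives a periodic chimera attractor. This proves (c).

\emph{Finite networks.}
Fix a point of $U$. Let $\mathcal O_N$ be the open set of vectors $\psi$ with $|\psi_j-2\pi j/N|<1/N$ for all $j$. For $\psi\in\mathcal O_N$, let $\sigma$ be the empirical measure of the points $\psi_j-\varepsilon\sin2\psi_j$. Then $\Gamma$ is a Riemann sum. As $N\to\infty$, it converges to its value for $\sigma_\varepsilon$, together with all derivatives in $(z,\chi,\varepsilon)$, uniformly for $z\in\mathcal N$ and $\psi\in\mathcal O_N$. The tangency, its unfolding, the conditions on the multipliers and Eq.~(\ref{trans}) all persist. So for large $N$ and every $\psi\in\mathcal O_N$, a positive-measure set of $\varepsilon$ gives a chaotic chimera attractor.

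Fix such a pair $(\psi,\varepsilon)$. Consider the return map to $\chi=0$ on the space of $z$ and the relative phases of all oscillators in populations $2,\dots,M$. By Eq.~(\ref{trans}), our measure has one positive exponent in this larger space, all others are negative, and the unstable manifolds are unchanged. For an ergodic SRB measure without zero exponents, the points that are generic for it and have its Lyapunov exponents form a set of positive volume~\cite{PS,Tsujii}. These points converge to $\mathcal A$.

Finally, the map that sends $(\psi,\varepsilon,z,\chi)$ and the remaining phases to the point of $\mathbb T^{MN}$ they describe is a submersion. If the initial conditions in (d) lay in a null set, the preimage of that set would be null. By Fubini's theorem, this contradicts the two preceding paragraphs. This proves (d) and completes the proof of the Theorem.

\section{\label{sec:sum}Summary}

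Symmetric networks of identical KS oscillators with one phase lag have macroscopically chaotic chimera attractors as soon as there are two populations. The chaos is present in the thermodynamic limit for arbitrarily small deviations from the OA manifold. In large finite networks it is reached from a positive-measure set of initial conditions, at every point of an open set of parameters. For the triangle, the coexistence of periodic chimeras on the OA manifold with chaotic chimeras off it, which was observed numerically in Ref.~\cite{LK}, is thereby a theorem.

The attractors constructed here have one incoherent population. For $M=3$ they are of the SDS type in the notation of Ref.~\cite{Martens1}, and $1-\nu$ is close to $3/4$. They are not the antiphase states of Ref.~\cite{LK}, whose chaotic nature remains a numerical finding. Our argument gives no explicit bounds on $\beta$, on $N$ or on the size of the basins, and the chaotic windows may be narrow. It also leaves open whether three populations can have chaotic chimeras on the OA manifold itself.

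\appendix

\section{\label{app}The Homoclinic Loop on the Ott-Antonsen Manifold}

Here we prove the Proposition. Let $m$ range over $\mathcal I=[2,4]$ if $k=1$, and over $\mathcal I=[2,m_*]$ if $k\ge2$, where $m_*=2k/(k-1)$. On $\mathcal I$,
\[
\Delta_1:=\Delta(1)=m(k-1)/k-2\le0 .
\]
Throughout, $\tau>0$ is small. Estimates are uniform in $m$, and $C$ denotes constants independent of $m$ and $\tau$.

\subsection{Separatrices of the Saddle Chimera}

\emph{Inner region.}
Near $z=1$, set $P=\tau^2p$, $ky=\tau(v+K)$ and $T=\tau t$. Then $1-x=O(\tau^2)$. Equation~(\ref{logP}) and the imaginary part of Eq.~(\ref{oa}) give
\begin{align}
p_T&=pv,\qquad p_*:=K(M-\Delta_1)/(kq),\notag\\
v_T&=\frac{kq}2(p-p_*)+\frac{k-1}{2k}v^2+\Delta_1v,\label{inner}
\end{align}
up to smooth terms that are $O(\tau^2)$ on compact sets. Likewise, Eq.~(\ref{omega}) gives
\begin{equation}
\omega/\tau^2=Kp/2+v_T/k+O(\tau^2).\label{omin}
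\end{equation}
The point $(p_*,0)$ is a saddle of Eq.~(\ref{inner}), with eigenvalues given by
\begin{equation}
\lambda^2-\Delta_1\lambda-K(M-\Delta_1)/2=0.\label{eig}
\end{equation}
It continues to a saddle $z_*$ of $F$, whose eigenvalues are $\tau[\lambda+O(\tau^2)]$.

In Eq.~(\ref{inner}), follow the two separatrices that lie in $p>p_*$ near the saddle, the stable one backward in time. Since $v_T>0$ on the ray $v=0$, $p>p_*$, we have $v>0$ on the whole unstable branch and $v<0$ on the whole stable branch. So $p$ is monotone on both. Moreover, $v_T>0$ on both. This holds near the saddle, and at a zero of $v_T$ the derivative $v_{TT}=kqpv/2$ would have the wrong sign.

The ratio $r=v^2/p$ satisfies
\[
\frac{dr}{d\log p}=kq-\frac rk+O\Big(\frac{1+\sqrt r}{\sqrt p}\Big).
\]
Thus $v$ is bounded while $p$ is. As there is no equilibrium with $p>p_*$, we get $p\to\infty$ and $v^2/p\to k^2q$ on both branches. For any fixed $p_1$ and small $\tau$, the separatrices of $F$ follow these branches up to $p=p_1$. We call these pieces the inner arcs. On them $\omega>0$, by Eq.~(\ref{omin}).

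\emph{Outer region.}
Put $X+iY=(1+z)/(1-z)$ and $D=(X+1)^2+Y^2$. Then
\[
P=\frac{4X}D,\qquad y=\frac{2Y}D,\qquad 1-x=\frac{2(X+1)}D .
\]
With $\eta=1-qX$ and $\gamma=M+1-m$, Eq.~(\ref{oa}) becomes
\begin{align}
\dot X&=X\big[\gamma\tau+2\eta\,(Y-\tau(X+1))/D\big],\label{X}\\
\dot Y&=\tau MY-k+\eta-2\eta X(X+1+\tau Y)/D.\label{Y}
\end{align}
At $\tau=0$ the line $\eta=0$ is an orbit. In the disc it is the circle $|z-1/m|=q/m$, which touches the boundary at $z=1$. By Eqs.~(\ref{logP}) and (\ref{X}), the function $I=\eta P^{1/k}/X$ satisfies
\begin{equation}
\dot I=\tau\big[(\Delta-q)I-\gamma P^{1/k}/X\big].\label{I}
\end{equation}

Fix $\delta_0>0$ so small that, in the strip $|\eta|\le\delta_0$, $\tau|Y|\le\delta_0$, we have $-2k\le\dot Y\le-k/2$ and $\omega>0$. In this strip $X$ is comparable to 1, $P$ is comparable to $(1+Y^2)^{-1}$, and an orbit spends a time $O(1/\tau)$.

On the inner arcs, $1/X=(v+K)^2/(k^2p)+O(\tau^2)$. At their ends, $\tau Y=2k/(v+K)+O(\tau^2)$. Given $\delta\in(0,\delta_0)$, we can therefore choose $p_1$ so that each inner arc ends at a point with $|\eta|\le\delta$ and $\tau|Y|\le\delta$. Call its ordinate $Y_1$. It is positive for the unstable arc and negative for the stable arc, and $|Y_1|$ is of order $1/\tau$.

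Continue each separatrix toward $Y=0$. While it stays in the strip, variation of constants in Eq.~(\ref{I}) gives
\begin{equation}
|I(Y)|\le C|I(Y_1)|+C\tau|\gamma|\int_{|Y|}^{|Y_1|}\frac{ds}{(1+s^2)^{1/k}},\label{Ibound}
\end{equation}
with $C$ independent of $\delta$. Multiplying by $(1+Y^2)^{1/k}$ gives $|\eta|\le C'\delta$. We fix $\delta$ with $C'\delta<\delta_0$. Then both separatrices stay in the strip until they cross $Y=0$ transversally. These pieces are the outer arcs. Their end points define $x_u$ and $x_s$, and $\mathcal S=x_u-x_s$ depends smoothly on $(m,\tau)$.

Since $I(Y_1)=O(\tau^{2/k})$, the right side of Eq.~(\ref{Ibound}) tends to zero with $\tau$. So $\eta\to0$ and $dX/dY\to0$ on bounded intervals of $Y$.

The two separatrices and the segment from $x_u$ to $x_s$ form a positively oriented Jordan curve, which converges to the circle $\eta=0$ as $\tau\to0$. Let $\mathcal R$ be its interior. The curve lies in the two discs $\{P\ge\tau^2/C\}$ and $\{|1-z|^2\le CP\}$, and hence so does $\mathcal R$.

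\subsection{Existence and Stability of the Loop}

We show that $\mathcal S>0$ at the left end of $\mathcal I$ and $\mathcal S<0$ at the right end. We also show that, on the set $\mathcal S=0$ and for small $\tau$, we have $\varrho>1$, and that $m\to m_*$ and $\varrho$ tends to a limit without attaining it.

\emph{Three or more populations.}
Let $k\ge2$. By Eq.~(\ref{div}), $\dv(P^{1/k-2}F)=\tau P^{1/k-2}\Delta$. The flux out of $\mathcal R$ passes only through the segment, where $\dot y<0$. By Green's theorem, $-\mathcal S$ has the sign of $\Delta_1Z+Q$, where
\begin{align*}
Z&=\iint_{\mathcal R}P^{1/k-2}\,dx\,dy,\\
Q&=\iint_{\mathcal R}P^{1/k-2}(\Delta-\Delta_1)\,dx\,dy .
\end{align*}
Now $\Delta-\Delta_1=(m/k+1)P+|1-z|^2$ lies between $P$ and $CP$ on $\mathcal R$, and $P^{1/k-1}$ is integrable on the unit disc. Hence $C^{-1}\le Q\le C$.

Next, $P^{1/k-2}dx\,dy=\frac14P^{1/k}X^{-2}dX\,dY$. For $k\ge2$ this has infinite integral over $X>1/q$, so $Z\to\infty$ by Fatou's lemma. On the other hand, $\tau^2/P$ is bounded on $\mathcal R$ and tends to zero pointwise. So $\tau^2Z\to0$ by dominated convergence.

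At $m=2$ we have $\Delta_1=-2/k$, so $\mathcal S>0$. At $m=m_*$ we have $\Delta_1=0$, so $\mathcal S<0$. Where $\mathcal S=0$, we have $\Delta_1=-Q/Z\to0$. Thus $m\to m_*$, and $\varrho\to1$ by Eq.~(\ref{eig}). There, Eq.~(\ref{div}) also gives
\[
(\lambda_s+\lambda_u)/\tau=\Delta(z_*)\le-Q/Z+C\tau^2<0,
\]
so $\varrho>1$.

\emph{Two populations.}
Let $k=1$. Then $\gamma=3-m$ and $I=|1-z|^2-qP$. Since $P$ is integrable in $Y$, integrating Eq.~(\ref{I}) along both outer arcs gives
\begin{equation}
I(x_u)-I(x_s)=A_uI_u-A_sI_s-\tau\gamma A_0.\label{split}
\end{equation}
Here $I_u$ and $I_s$ are the values at the ends of the inner arcs and are $O(\tau^2)$. The factors $A_u,A_s,A_0$ lie in $[C^{-1},C]$. Near the crossing, $I$ decreases with $x$ along the real axis. So $\mathcal S$ has the sign of $\gamma$ when $|\gamma|\ge C\tau$, which gives the required signs at $m=2$ and $m=4$. Where $\mathcal S=0$, Eqs.~(\ref{split}) and (\ref{Ibound}) give
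\begin{equation}
\gamma=O(\tau),\qquad \eta=O(\tau^2D)\ \text{ on the outer arcs}.\label{small}
\end{equation}

At $m=3$, the inner limit of $I/\tau^2$ is $\iota=(v+4)^2-2p$, and Eq.~(\ref{inner}) gives $\iota_T=-4\iota$. So the parabola $\iota=0$ contains the unstable branch, and $\iota\ne0$ on the stable branch. On the set $\mathcal S=0$, therefore, $I_u/\tau^2\to0$ while $I_s/\tau^2$ has a nonzero limit. Equation~(\ref{split}) then gives $|m-3|\ge\tau/C$. By Eq.~(\ref{eig}),
\[
\varrho=\frac{\sqrt{2m+3}+1}{\sqrt{2m+3}-1}+O(\tau^2).
\]
The first term equals 2 at $m=3$ and has nonzero derivative there. Hence $\varrho\to2$, and $\varrho\ne2$ for small $\tau$.

\emph{Choice of the parameter point.}
Consider a rectangle $\mathcal I\times[\tau_1,\tau_2]$ with $\tau_2$ small. The relative boundary of $\{\mathcal S>0\}$ separates its sides $m=\text{const}$. It therefore contains a connected set that joins $\tau=\tau_1$ to $\tau=\tau_2$. On this set $\mathcal S=0$. If $\tau_1$ is small enough compared with $\tau_2$, then $\varrho$ is closer to its limit at the first end than at the second. So $\varrho$ takes an irrational value on the set. A point where it does satisfies (i), (ii) and the first claim of (iii).

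The directions of the inner arcs show that the positively oriented loop turns left at $z_*$. The other two separatrices thus lie outside it, and $\mathcal S>0$ means that the loop is broken inward. Since $\varrho>1$, the Andronov-Leontovich theorem~\cite[Theorem 6.1]{Kuz} gives a stable limit cycle near the loop. This completes (iii).

\subsection{The Melnikov Integral}

We prove that $J\ne0$ at every point with $\mathcal S=0$ and small $\tau$.

The inner arcs contribute $O(\tau^{1+2/k})$ to Eq.~(\ref{J}). Indeed, $P^{1/k}=O(\tau^{2/k})$ there, and $|dz|\le C\tau|d(p,v)|$. The weight $\exp(-\tau\int\Delta)$ is bounded away from the saddle. Near the saddle it behaves like $e^{-(\lambda_s+\lambda_u)t}$, so its product with the speed decays like $e^{-\lambda_ut}$ as $t\to\infty$ and like $e^{-\lambda_st}$ as $t\to-\infty$. These estimates are uniform in the time $T$, because the saddle of Eq.~(\ref{inner}) is hyperbolic for all $m\in\mathcal I$.

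On the outer arcs the weight and $dX/dY$ are bounded. So the integrand is at most $C(1+Y^2)^{-1-1/k}|dY|$.

On the circle $\eta=0$, put $h=m/q$ and $Y=-h\tan\vartheta$, with $|\vartheta|<\pi/2$. Then
\[
z=\frac{1-qe^{2i\vartheta}}m,\qquad D=\frac{h^2}{\cos^2\vartheta},\qquad P=\frac4{qD}.
\]
At $\tau=0$ we have $\dot Y=-k$ and $\omega=2Mh/D$, so $\int_0^t\omega=2M\vartheta/k$. Also $m\bar z+k=M-qe^{-2i\vartheta}$. The integrand of $J$ is then a nonzero constant times
\begin{equation}
E(\vartheta)\,d\vartheta=\cos^{2/k}\!\vartheta\,\big[Me^{i(2+4/k)\vartheta}-qe^{4i\vartheta/k}\big]d\vartheta .\label{E}
\end{equation}
By dominated convergence, $J$ tends to that constant times $\int E\,d\vartheta$, evaluated at $m=m_*$.

\emph{Three or more populations.}
Cauchy's beta integral, written with factorials of real argument, is
\[
B(s):=\int_{-\pi/2}^{\pi/2}\!\cos^{2/k}\!\vartheta\,e^{is\vartheta}d\vartheta
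=\frac{\pi\,2^{-2/k}\,(\frac2k)!}{(\frac1k+\frac s2)!\,(\frac1k-\frac s2)!}.
\]
It gives $B(2+4/k)=-B(4/k)/(k+3)$. Hence
\[
\int E\,d\vartheta=-\Big(q+\frac M{k+3}\Big)B(4/k).
\]
For $k\ge2$ the number $(-1/k)!$ is finite, so $B(4/k)\ne0$. Thus $J\ne0$ for small $\tau$.

\emph{Two populations.}
For $k=1$ we have $E=\cos^2\vartheta\,(2e^{6i\vartheta}-qe^{4i\vartheta})$. Its integral vanishes for every $q$, so we need the next order in $\tau$.

The inner arcs and the range $|Y|>\tau^{-1/2}$ contribute $O(\tau^{3/2})$. For $|Y|\le\tau^{-1/2}$, let a subscript 0 denote the value on the circle at the same $Y$. Equations~(\ref{X}), (\ref{Y}) and (\ref{small}) give $z=z_0+O(\tau^2)$. They also show that $P$ and $d\bar z/dY$ equal their values on the circle up to factors $1+O(\tau^2D)$, and that $1/\dot Y=-1-2\tau Y+O(\tau^2D)$. Since $\omega=mP-2\tau y$,
\begin{multline*}
\frac{2i\omega-\tau\Delta}{\dot Y}=-2imP_0\\
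+\tau\big(\Delta_0+4iy_0-4imP_0Y\big)+O(\tau^2\sqrt D).
\end{multline*}
In the term of order $\tau$ we may set $m=3$, by Eq.~(\ref{small}). Then $h=3/2$, $P_0=2/D_0$, $y_0=2Y/D_0$, and the bracket equals $-2+(12-16iY)/D_0$. Its integral from $0$ to $Y$ is
\[
L(\vartheta)=3\tan\vartheta-8\vartheta+16i\log\cos\vartheta .
\]
The integrand of $J$ is therefore a constant times $E\,[1+\tau L+O(\tau^2D)]\,d\vartheta$, where the constant is bounded away from $0$ and $\infty$. Because $ED$ is bounded, the error integrates to $O(\tau^2)$. Restoring the full range of $\vartheta$ costs $O(\tau^{3/2})$. Up to the constant,
\[
J=\tau\int_{-\pi/2}^{\pi/2}EL\,d\vartheta+O(\tau^{3/2}),
\]
where we may take $q=2$, so that
\[
E=\tfrac12\big(e^{8i\vartheta}+e^{6i\vartheta}-e^{4i\vartheta}-e^{2i\vartheta}\big).
\]

For integers $j\ge1$, the integrals of $\vartheta\sin2j\vartheta$ and of $\cos2j\vartheta\,\log\cos\vartheta$ over this range both equal $(-1)^{j+1}\pi/(2j)$. The integral of $\tan\vartheta\,\sin2j\vartheta$ equals $(-1)^{j+1}\pi$. The contributions of $\tan\vartheta$ cancel, and the others give
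\[
\int_{-\pi/2}^{\pi/2}EL\,d\vartheta=2\pi i\Big(-\frac14+\frac13+\frac12-1\Big)=-\frac{5\pi i}6 .
\]
So $J\ne0$ for small $\tau>0$ in this case too. This proves (iv) and the Proposition.

\begin{thebibliography}{99}

\bibitem{KB} Y. Kuramoto and D. Battogtokh, Nonlinear Phenom. Complex Syst. \textbf{5}, 380 (2002).

\bibitem{AS} D. M. Abrams and S. H. Strogatz, Phys. Rev. Lett. \textbf{93}, 174102 (2004).

\bibitem{PA} M. J. Panaggio and D. M. Abrams, Nonlinearity \textbf{28}, R67 (2015).

\bibitem{AMSW} D. M. Abrams, R. Mirollo, S. H. Strogatz, and D. A. Wiley, Phys. Rev. Lett. \textbf{101}, 084103 (2008).

\bibitem{WS} S. Watanabe and S. H. Strogatz, Physica D \textbf{74}, 197 (1994).

\bibitem{MMS} S. A. Marvel, R. E. Mirollo, and S. H. Strogatz, Chaos \textbf{19}, 043104 (2009).

\bibitem{OA} E. Ott and T. M. Antonsen, Chaos \textbf{18}, 037113 (2008).

\bibitem{PR} A. Pikovsky and M. Rosenblum, Phys. Rev. Lett. \textbf{101}, 264103 (2008).

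\bibitem{BPM} C. Bick, M. J. Panaggio, and E. A. Martens, Chaos \textbf{28}, 071102 (2018).

\bibitem{BMB} O. Burylko, E. A. Martens, and C. Bick, \emph{Symmetry breaking yields chimeras in two small populations of Kuramoto-type oscillators}, arXiv:2202.10807.

\bibitem{Olmi} S. Olmi, E. A. Martens, S. Thutupalli, and A. Torcini, Phys. Rev. E \textbf{92}, 030901(R) (2015).

\bibitem{LK2} S. Lee and K. Krischer, \emph{Chimera dynamics of generalized Kuramoto-Sakaguchi oscillators in two-population networks}, arXiv:2306.13616.

\bibitem{BA} C. Bick and P. Ashwin, Nonlinearity \textbf{29}, 1468 (2016).

\bibitem{Martens1} E. A. Martens, Phys. Rev. E \textbf{82}, 016216 (2010).

\bibitem{Martens2} E. A. Martens, Chaos \textbf{20}, 043122 (2010).

\bibitem{FGC} P. Floriach, J. Garcia-Ojalvo, and P. Clusella, \emph{From chimeras to extensive chaos in networks of heterogeneous Kuramoto oscillator populations}, arXiv:2407.20408.

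\bibitem{LK} S. Lee and K. Krischer, \emph{Chaotic chimera attractors in a triangular network of identical oscillators}, arXiv:2301.06292.

\bibitem{MV} L. Mora and M. Viana, Acta Math. \textbf{171}, 1 (1993).

\bibitem{WY} Q. Wang and L.-S. Young, Commun. Math. Phys. \textbf{218}, 1 (2001); arXiv:math/9909012.

\bibitem{WO} Q. Wang and W. Ott, \emph{Dissipative homoclinic loops and rank one chaos}, arXiv:0802.4283.

\bibitem{TGKP} I. V. Tyulkina, D. S. Goldobin, L. S. Klimenko, and A. Pikovsky, Phys. Rev. Lett. \textbf{120}, 264101 (2018).

\bibitem{Mel} V. K. Melnikov, Trans. Moscow Math. Soc. \textbf{12}, 1 (1963).

\bibitem{Chicone} C. Chicone, \emph{Ordinary Differential Equations with Applications}, 2nd ed. (Springer, New York, 2006), Chap.~6.

\bibitem{BC} M. Benedicks and L. Carleson, Ann. of Math. \textbf{133}, 73 (1991).

\bibitem{PT} J. Palis and F. Takens, \emph{Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations} (Cambridge University Press, Cambridge, 1993).

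\bibitem{LS} F. Ledrappier and J.-M. Strelcyn, Ergodic Theory Dynam. Systems \textbf{2}, 203 (1982).

\bibitem{LW} F. Ledrappier and P. Walters, J. London Math. Soc. (2) \textbf{16}, 568 (1977).

\bibitem{New} S. E. Newhouse, Publ. Math. IH\'ES \textbf{50}, 101 (1979).

\bibitem{Rob} C. Robinson, Commun. Math. Phys. \textbf{90}, 433 (1983).

\bibitem{PS} C. Pugh and M. Shub, Trans. Amer. Math. Soc. \textbf{312}, 1 (1989).

\bibitem{Tsujii} M. Tsujii, Trans. Amer. Math. Soc. \textbf{328}, 747 (1991).

\bibitem{Kuz} Yu. A. Kuznetsov, \emph{Elements of Applied Bifurcation Theory}, 3rd ed. (Springer, New York, 2004).

\end{thebibliography}

\end{document}
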